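\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ee}{\mathfrak e}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\E}{\mathbb E}
\newcommand{\av}{\mathrm{av}}
\allowdisplaybreaks
\parskip=\medskipamount

\begin{document}
\title[Gibbs dynamics beyond the cubic power]{Gibbs dynamics beyond the cubic power for the radial Schr\"odinger equation on the 3D ball\\ \ \\ Dynamique de Gibbs au-del\`a du cas cubique pour l'\'equation de Schr\"odinger radiale sur la boule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $0<\alpha<\frac52$, we prove that the Galerkin approximations of the radial defocusing Schr\"odinger equation with nonlinearity $|u|^\alpha u$ on the ball of $\mathbb R^3$ converge globally in time, almost surely and in the mean, for data in the support of the Gibbs measure. This extends the theorem of Bourgain and Bulut for $\alpha=2$.
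\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous construisons la dynamique de Gibbs de l'\'equation de Schr\"odinger radiale d\'efocalisante sur la boule de $\mathbb R^3$, avec non-lin\'earit\'e $|u|^\alpha u$, pour tout $0<\alpha<\frac52$.
\end{abstract}

\section*{Version fran\c caise abr\'eg\'ee}

Soit $u^N$ l'approximation de Galerkin de l'\'equation $(i\partial_t+\Delta)u=|u|^\alpha u$ sur la boule de $\mathbb R^3$, avec une donn\'ee radiale gaussienne. Bourgain et Bulut ont montr\'e que $u^N$ converge lorsque $\alpha=2$. Nous obtenons la convergence presque s\^ure, \`a vitesse alg\'ebrique, pour $0<\alpha<\frac52$. La preuve repose sur une estimation du flot lin\'earis\'e, dont on isole la partie r\'esonante nilpotente.

\section{The equation and the Gibbs measure}

Let $B$ be the unit ball of $\mathbb R^3$. We study radial solutions of
\begin{equation}\label{nls}
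(i\partial_t+\Delta)u=|u|^\alpha u,\qquad u|_{\partial B}=0 .
\end{equation}
The normalized radial eigenfunctions are $e_n=\sin(n\pi|x|)/(\sqrt{2\pi}|x|)$, and $P_N$ is the projection on the first $N$ of them. For independent standard complex Gaussians $g_n$ on $(\Omega,\mathbb P)$, let $u^N$ be the global solution of
\begin{equation}\label{gal}
(i\partial_t+\Delta)u^N=P_N(|u^N|^\alpha u^N),\qquad u^N(0)=P_N\phi_\omega,\qquad \phi_\omega=\sum_{n\ge1}\frac{g_n(\omega)}{n\pi}e_n .
\end{equation}
If $\mu_F$ is the law of $\phi_\omega$, the Gibbs measure is the probability measure
\[
d\mu_G=Z^{-1}\exp\Big(-\frac2{\alpha+2}\int_B|\phi|^{\alpha+2}\Big)d\mu_F .
\]
It is equivalent to $\mu_F$ for $\alpha<4$; see \cite{OTTW} for larger powers. Its finite dimensional analogue is invariant under \eqref{gal}.

\section{Statement of the main result}

On the disc, the Gibbs dynamics is known for subquintic powers \cite{T} and for all even $\alpha$ \cite{BB1,FW}. In three dimensions, Bourgain and Bulut proved that $u^N$ converges when $\alpha=2$ (\cite[Theorem 2.3]{BB1}, and \cite{BB2} for the almost sure statement). Burq, Camps, Sun and Tzvetkov \cite{BCST} recently treated rougher Gaussian data, locally in time and again for $\alpha=2$. To our knowledge, no power $\alpha>2$ has been reached.

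\begin{theorem}[3D NLS]\label{main}
Let $0<\alpha<\frac52$. There is a random function $u$ such that, almost surely, for all $s<\frac12$ and $T<\infty$,
\[
\sup_{|t|\le T}\|u^N(t)-u(t)\|_{H^s}=O(N^{-c}),\qquad c=c(\alpha,s)>0 .
\]
The left side also tends to $0$ in $L^p(\Omega)$ for every $p<\infty$. The limit solves \eqref{nls} in the sense of distributions, and the maps $\phi_\omega\mapsto u(t)$ preserve $\mu_G$.
\end{theorem}

The range $\frac52\le\alpha<4$ is not settled here; see the final remark. The case $\alpha<2$ is elementary and is treated in Section 7. Until then we write
\[
\alpha=2+2\beta,\qquad 0\le\beta<\tfrac14,\qquad \kappa=\tfrac14-\beta .
\]

\section{Comments on the proof and preliminaries}

At frequency $n$ the linearized equation contains a potential of size $n^\beta$. For $\beta=0$ this is the logarithm which \cite{BB1,BB2} absorb by Gronwall's inequality, and that is no longer possible for $\beta>0$. We show that the nonresonant part of the linearized equation is small, by Gaussian concentration rather than multilinear expansions. The resonant part is large but nilpotent: it turns a variation of the actions $|u_n|^2$ into a variation of the phases. We remove it by modulating these phases. Two truncations are then joined by a chain of equations, each with its own invariant measure.

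The use of invariance to obtain a priori bounds comes from \cite{BB1,BB2}. Shifted frequencies, and the cancellation in the time derivative of the actions, are used in \cite{BCST} for the cubic equation. Random operator bounds and $X^{s,b}$ spaces go back to \cite{B2,B1}.

\subsection*{Reduction}
Put $v(t,x)=2x\,u^N(t/\pi^2,x/\pi)$ for $0<x<\pi$, extended as an odd $2\pi$-periodic function. Let $s_n=\sqrt{2/\pi}\sin nx$, $\Lambda=-\partial_x^2$ and $F(z)=|z|^\alpha z$. Then \eqref{gal} is the case $a=0$ of
\begin{equation}\label{eq}
i\partial_tv=\Lambda v+P_N(WF(v)),\quad v(0)=\sum_{n\le N}\frac{g_n}ns_n,\quad W(x)=c_\alpha|x|^{-\alpha}e^{-a|x|^{-1/8}},
\end{equation}
where $0\le a\le1$. Call the solution $v=v^{N,a}$. It is stationary under the probability $\mu=\mu^{N,a}$ proportional to $e^{-V_{N,a}}\mathbb P$, where $V_{N,a}=\frac2{\alpha+2}\int_0^\pi W|v(0)|^{\alpha+2}$. Jensen's inequality gives $\mu\le C\mathbb P$. The symbol $\E$ always refers to $\mathbb P$. We fix $T$ and work on $[0,T]$, negative times being symmetric. Constants may depend on $\alpha$ and $T$, but never on $N$ or $a$.

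\begin{lemma}\label{hol}
Let $\cK_\eta$ be the H\"older norm of $v$ with exponent $\frac12-\eta$ for the distance $|x-x'|+|t-t'|^{1/2}$. Then $\|\cK_\eta\|_{L^p(\mu)}\le C_\eta p^C$. This holds for all $0<\alpha<\frac52$.
\end{lemma}

\begin{proof}
By invariance, up to powers of $p$, the $L^p(\mu)$ norms of $v(t,x)-v(t,x')$, $(1-P_L)v(t,x)$ and $\Lambda P_Lv(t,x)$ are $O(|x-x'|^{1/2})$, $O(L^{-1/2})$ and $O(L^{3/2})$. Also $|P_L(WF(v))|\lesssim L\|WF(v)\|_{L^1}$, and the last norm has bounded moments because $x^{(1-\alpha)/2}$ is integrable. Take $L=|t-t'|^{-1/2}$ and apply Kolmogorov's criterion.
\end{proof}

\subsection*{Notation}
The letters $K,L,M,\rho$ are dyadic, $n\sim L$ means $L/2<n\le L$, and $\Pi_L=P_L-P_{L/2}$. We write $\langle f,g\rangle=\operatorname{Re}\int_0^\pi f\bar g$ and $\delta_hf=f(\cdot+h)-f$. The relation $X\preceq Y$ means
\[
\|X\|_{L^p(\mu)}\le C_{p,\varepsilon}S^\varepsilon Y\qquad\text{for all }p<\infty,\ \varepsilon>0,
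\]
where $S$ is the product of the frequencies and inverse lengths ($L$, $1/r$, $1/\rho,\dots$) in the estimate. If $Y$ is random, it means $X/Y\preceq1$. Such bounds pass to maxima over $S^{O(1)}$ variables. Lemma \ref{hol} gives $\sup|\delta_hv|\preceq h^{1/2}$, and so $\sup_t|v(t,x)|\preceq|x|^{1/2}$.

Split $W=\sum_\rho W_\rho$, with $W_\rho$ even, supported in $|x|\approx\rho$, and $|W_\rho|+\rho|W_\rho'|\lesssim\rho^{-\alpha}$. Write $F'(z)w=A(z)w+Q(z)\bar w$, with $A$ real. Note that $F\in C^3$ and $|D^jF(z)|\lesssim|z|^{\alpha+1-j}$ for $j\le3$. Set $\bar A(x)=\E A(v(0,x))$ and
\[
\lambda^\rho_n=\int_0^\pi W_\rho\bar As_n^2,\qquad \lambda_n=n^2+\sum_\rho\lambda_n^\rho,\qquad \Gamma^\rho(v)=\frac1\pi\int_0^\pi W_\rho\,(A(v)-\bar A).
\]
Then $0\le\lambda_n^\rho\lesssim\rho^{-\beta}\min(1,n\rho)^2$ and $\lambda_n=n^2+O(n^{1/4})$. We regard $\lambda$ and $\lambda^\rho$ as multipliers. The linear solution $e^{-it\lambda}v(0)$ also satisfies Lemma \ref{hol}.

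For $0<r\le\pi$ let $f_r$ be the multiplier $f_r(n)=s_n(r)^2$, that is,
\[
f_r=-\tfrac1{2\pi}(\delta_{2r}+\delta_{-2r})=\tfrac1{2\pi}\delta_{2r}^*\delta_{2r}.
\]
Observe that $\Pi_L$ is a bounded multiplier times $\Pi_Lf_{1/L}$. Define
\begin{gather*}
Y_r=if_rv,\qquad F^\rho=W_\rho F(v),\qquad E^\rho_r=if_rF^\rho-W_\rho F'(v)Y_r,\qquad E_r=P_N\sum_\rho E_r^\rho,\\
C^\rho_{r,r'}=\langle E_r^\rho,Y_{r'}\rangle,\qquad C_{r,r'}=\sum_\rho C^\rho_{r,r'},\\
G_L^\rho=\Pi_LP_N\big[F^\rho-(\lambda^\rho+1_{\rho>1/L}\Gamma^\rho)v\big].
\end{gather*}
For $\rho/2<x\le\rho$ let $q(x)=\E\,\partial_z^2Q(v(0,x))$. Since $\partial_z^2Q=c|z|^{\alpha-2}$, we have $0\le q(x)\lesssim x^\beta$. Let $\mathsf M_x$ be the symmetric matrix
\[
(\mathsf M_x)_{nm}=s_n(x)s_m(x)\big[Q(v(x))-q(x)s_n(x)s_m(x)v_nv_m\big],\qquad n,m\le\min(N,\rho^{-2}).
\]
Under $v\mapsto e^{i\gamma}v$, each of these objects is multiplied by a power of $e^{i\gamma}$.

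Finally, $\|\cdot\|_\av$ is the normalized $L^2$ norm on a given time interval, and
\[
\ee(h,\rho)=\rho^{-\beta}\min(h,\rho)^{1/2},\qquad\text{so that}\quad\sum_\rho\ee(h,\rho)\lesssim h^{1/4}.
\]

\begin{lemma}\label{dif}
Suppose $v,v'$ have spatial increments $\preceq h^{1/2}$ at every scale $h$. For $z=v-v'$ put
\[
\zeta(h)=h^{-1/2}\sum_L\min(1,Lh)\sup_x\|\Pi_Lz(\cdot,x)\|_\av .
\]
If $G$ is one of $f_hF^\rho$, $f_hE^\rho_r$, $E_h^\rho$, then
\[
\|G(v)\|_{L^1_xL^\infty_t}\preceq\ee(h,\rho),\qquad
\|G(v)-G(v')\|_{L^1_xL^2_\av}\preceq\ee(h,\rho)\big(\zeta(h\wedge\rho)+\zeta(\rho)\big).
\]
\end{lemma}

\begin{proof}
By Bernstein's inequality, $\|\delta_{h'}z(\cdot,x)\|_\av\lesssim h^{1/2}\zeta(h)$ for $|h'|\lesssim h$. As $z$ is odd, $\|z(\cdot,x)\|_\av\lesssim\rho^{1/2}\zeta(\rho)$ for $|x|\approx\rho$. For $\rho\lesssim h$ use the mean value theorem. For $\rho\gg h$ use
\[
|\delta_h(F(v)-F(v'))|\preceq\rho^{\alpha/2}|\delta_hz|+\rho^{(\alpha-1)/2}h^{1/2}|z|,\qquad|\delta_hW_\rho|\lesssim h\rho^{-\alpha-1}.
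\]
The same argument applies to $F'(v)Y_r$, which is a $C^2$ function of $(v,Y_r)$ of degree $\alpha+1$. For $E_h^\rho$, use also that $|Y_h|\preceq(h\wedge\rho)^{1/2}$ on the support of $W_\rho$, with the corresponding bound for $f_hz$.
\end{proof}

\subsection*{Counting}
Let $H$ be supported in an interval $I$ of length at most $t\lesssim1$, and let $\hat H(\xi)=\int He^{is\xi}ds$. If each interval of length $1/t$ contains at most $m$ points $\xi_j$, then $\sum|\hat H(\xi_j)|^2\lesssim mt\|H\|_2^2$. Hence, uniformly in $\xi$,
\begin{gather}
\sum_{k\sim K}|\hat H(\xi\pm\lambda_k)|^2\lesssim(t+K^{-1})\|H\|_2^2,\qquad\sum_k|\hat H(\xi\pm\lambda_k)|^2\lesssim t^{1/2}\|H\|^2_2,\label{s1}\\
\sideset{}{'}\sum_{k,l\le K}|\hat H(\xi\pm\lambda_k\pm\lambda_l)|^2\lesssim K^\varepsilon(1+tK^{1/4})\|H\|^2_2 .\label{s2}
\end{gather}
The prime excludes $k=l$ when the signs are opposite. For \eqref{s2} we used the divisor bound for $\pm k^2\pm l^2$, which lies in an interval of length $O(t^{-1}+K^{1/4})$. The same bounds hold with $\Lambda$ in place of $\lambda$. By \eqref{s1} and Minkowski's inequality,
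\begin{equation}\label{duh}
\Big\|\int_Ie^{is\lambda}\Pi_LG\,ds\Big\|_2\lesssim(|I|+|I|^{1/2}L^{-1/2})\|G\|_{L^1_xL^2_\av}.
\end{equation}

Suppose that, on $I$, $|H|\preceq1$ and $|H(s)-H(s')|\preceq\rho^{-1/2}|s-s'|^{1/4}$, and that $t\ge L^{-2}$. If we keep only the terms where the argument of $\hat H$ has modulus $\gtrsim L^2$, then in \eqref{s1} and \eqref{s2} we may replace $\|H\|_2$ by a quantity
\begin{equation}\label{reg}
\preceq t^{1/2}(L\rho)^{-1/2}+L^{-1}.
\end{equation}
Indeed, at such points $|\hat H|^2$ is dominated by the mean of $|\widehat{\delta_\sigma H}|^2$ over $0<\sigma<L^{-2}$.

\subsection*{Gaussian inequalities}
Let $D_k$ stand for either $\partial/\partial g_k$ or $\partial/\partial\bar g_k$, and let $\cN_k=g_k\partial_{g_k}-\bar g_k\partial_{\bar g_k}$. The following hold in $L^p(\mathbb P)$, $2\le p<\infty$, for $C^1$ (respectively $C^2$) functions of polynomial growth, with constants depending only on $p$. Arrays are measured in $\ell^2$.

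\noindent(P) For $\ell^2$-valued $X$, $\|X-\E X\|_p\lesssim\|(D_kX)_k\|_p$; see \cite[Theorem 2.2]{P}.

\noindent(K) For a symmetric $d\times d$ matrix $X$, the $L^p$ norm of $\|X-\E X\|_{op}$ is at most $C\sqrt{\log2d}$ times that of $\sup_{|w|=1}|(D_kX\,w)_k|$. This combines the same theorem with the noncommutative Khintchine inequality \cite{LP}.

\noindent(M) For constants $\theta_{nk}$,
\[
\Big\|\Big(\sum_k\theta_{nk}\cN_kX_n\Big)_n\Big\|_p\lesssim\|(\theta_{nk}D_kX_n)_{n,k}\|_p+\|(\theta_{nk}D_lD_kX_n)_{n,k,l}\|_p .
\]
This is Meyer's bound for the Gaussian divergence \cite[\S1.5]{N}, since
\[
\cN_k=(g_k-\partial_{\bar g_k})\partial_{g_k}-(\bar g_k-\partial_{g_k})\partial_{\bar g_k}.
\]
The vector form follows from the scalar one by inserting random signs.

\section{Estimates along the linear flow}

In this section $v(s)=e^{-is\lambda}v(0)$ and $I=[0,t]$. Since $\mu\le C\mathbb P$, we may compute under $\mathbb P$.

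\begin{lemma}\label{gau}
\textup{(a)} If $h=1/L$ and $t\lesssim h^{1/4}$, then $\|\int_Ie^{is\lambda}G^\rho_L\|_2\preceq t^{1/2}h^{1/2}\ee(h,\rho)$.

\textup{(b)} If $h=\min(r,1/L)$ and $t\lesssim h^{1/4}$, then $\|\int_Ie^{is\lambda}\Pi_LP_NE_r^\rho\|_2\preceq t^{1/2}r^{1/2}\ee(h,\rho)$.

\textup{(c)} We have $C^\rho_{r,r'}=C^\rho_{r',r}$. If $t\le r\le r'$, then $\sum_\rho|\int_IC^\rho_{r,r'}|\preceq r^2r'^{1/4}$.

\textup{(d)} If $t\le\rho$, then $|\int_I\Gamma^\rho|\preceq\rho^{3/2-\beta}$.

\textup{(e)} If $\rho/2<x\le\rho$ and $t\le\rho^{1/2}$, then
\[
\Big\|\int_Ie^{is\lambda}\mathsf M_xe^{is\lambda}\Big\|_{op}\preceq\rho^{(\alpha+1)/2}(t+\rho)^{1/2}.
\]
\end{lemma}

\begin{proof}
Fix $x\approx\rho$ and write $Z(s)=v(s,x)=\sum c_kg_ke^{-is\lambda_k}$, where $|c_k|\lesssim\min(\rho,1/k)$. Add an index $0$, with $D_0=\mathrm{Id}$, $c_0=\rho^{1/2}$ and $\lambda_0=0$. Then $\sum_{l\ge0}c_l^2\lesssim\rho$ and $\sum_{l\ge K}c_l^2\lesssim1/K$. Put
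\[
d_K=\min(\rho,1/K)\min(1,Kr)^2\le r\min(Kr,1/(Kr)).
\]

\emph{An array bound.} Let $X_n=\int_Ie^{is\lambda_n}F(Z)\,ds$ for $n\sim L$, $n\le N$. Assume $\theta_{nn}=0$ and $|\theta_{nk}|\lesssim\min(1,kr)^2$. Let $h,t$ be as in (b), with $t\ge h$ if $L>1/r$. We claim that
\begin{equation}\label{arr}
\big|(\theta_{nk}D_lD_kX_n)_{n,\,k\ge1,\,l\ge0}\big|\preceq\rho^{\alpha/2}t^{1/2}(rh)^{1/2}.
\end{equation}
We have $D_lD_kX_n=\rho^{(\alpha-1)/2}c_kc_l\hat H(\lambda_n\pm\lambda_k\pm\lambda_l)$, where $H$ is one of finitely many functions satisfying the hypotheses of \eqref{reg}. Apply \eqref{s2} in $(n,k)$, with $l$ fixed. The block $k\sim K$ contributes $\preceq\rho^{\alpha/2}t^{1/2}d_K(1+Kh)^{1/8}$. Summing over $K$ proves \eqref{arr} if $L\le1/r$, or if $L=O(1)$.

If $L>1/r$, the same bound handles $k\ge L/4$. For $k<L/4$ use $d_K\le r\wedge\rho$. The terms $l\ge L/4$ gain a factor $(h/\rho)^{1/2}$ from $\sum c_l^2$. The terms $l<L/4$ gain the same factor from \eqref{reg}. Since $(r\wedge\rho)(h/\rho)^{1/2}\le(rh)^{1/2}$, the claim follows.

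\emph{Removing the diagonal.} Next we show that, for $t\lesssim L^{-1/4}$,
\begin{equation}\label{flat}
\Big|\Big(\int_Ie^{is\lambda_n}(1-\cN_n)F_n^\rho\,ds\Big)_{n\sim L}\Big|\preceq t^{1/2}L^{-1/2}\ee(1/L,\rho).
\end{equation}
We have $\cN_nF_n^\rho=A_{nn}v_n-Q_{nn}\bar v_n$, where $A_{nn}=\int W_\rho A(v)s_n^2$ and likewise for $Q$. Both coefficients are $\preceq\rho^{-\beta}\min(1,L\rho)^2$. So for $t\le1/L$, \eqref{flat} follows from \eqref{duh} and Lemma \ref{dif}.

Let $t\ge1/L$, and let $\E_L$ be the conditional expectation given $g_1,\dots,g_L$. Differentiating $F(Z)$ in $s$ and integrating by parts gives
\[
\sum_k\lambda_k\cN_kX_n=\lambda_nX_n+i\big[e^{is\lambda_n}F(Z)\big]_0^t .
\]
As $\E_L\cN_k=0$ for $k>L$,
\[
\E_L(1-\cN_n)X_n=\E_L\sum_{k\le L,\,k\ne n}\frac{\lambda_k}{\lambda_n}\cN_kX_n-\frac i{\lambda_n}\E_L\big[e^{is\lambda_n}F(Z)\big]_0^t .
\]
By (M) and \eqref{arr} with $r=1/L$, the right side has $\ell^2$ norm $\preceq\rho^{\alpha/2}t^{1/2}/L$. So does $(1-\E_L)(1-\cN_n)X_n$. To see this, apply (P) in the variables $k>L$, then \eqref{arr} with $\theta_{nk}=1_{k>L}$ and $l\in\{0,n\}$, and use $\max_{n\le L}|g_n|\preceq1$. Integration against $W_\rho(x)s_n(x)\,dx$ costs a factor $\rho^{1-\alpha}\min(1,L\rho)$. This gives \eqref{flat}.

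(b) The $n$th coefficient of $E_r^\rho$ is
\[
if_r(n)(1-\cN_n)F_n^\rho-i\sum_{k\ne n}f_r(k)\cN_kF_n^\rho .
\]
Use \eqref{flat} for the first term, and (M) with \eqref{arr} for the second. In the excluded case $L>1/r$, $t<h$, use \eqref{duh} and Lemma \ref{dif} instead.

(a) After \eqref{flat}, two terms remain. By \eqref{s2}, $Q_{nn}\bar v_n$ contributes $\preceq t^{1/2}h\rho^{-\beta}\min(1,L\rho)^2$. The other is $g_n/n$ times the centered scalar
\[
\int_I\int_0^\pi W_\rho\,(A(v)-\bar A)\big(s_n^2-\pi^{-1}1_{\rho>h}\big)\,dx\,ds .
\]
By (P), it suffices to bound its derivative by $t^{1/2}\ee(h,\rho)$ in each direction $w=\sum b_kk^{-1}e^{-is\lambda_k}s_k$ with $|b|\le1$. The dual form of \eqref{s1} gives $\|\delta_{h'}w(\cdot,x)\|_{L^2(I)}\lesssim|h'|$ and $\|w(\cdot,x)\|_{L^2(I)}\lesssim\rho$. For $\rho\lesssim h$ we get $t^{1/2}\rho^{1/2-\beta}$ at once. For $\rho\gg h$ the last factor is $-\pi^{-1}\cos2nx$, so we may take a difference of step $\pi/2n$ of $W_\rho A'(v)w$. This gives $t^{1/2}\rho^{-\beta}h^{1/2}$.

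(c) Let $U(z)=|z|^{\alpha+2}/(\alpha+2)$, and let $R_r=i\sum f_r(k)\cN_k$ be the derivative along $Y_r$. Then $C_{r,r'}^\rho=-R_rR_{r'}\int W_\rho U(v)\,dx$, which is symmetric. Apply (M), with $\theta_k=f_r(k)$, to $X=\int_IR_{r'}U(Z)\,ds$. With $\xi=\pm\lambda_k\pm\lambda_l$,
\[
D_lD_kX=\rho^{\alpha/2}c_kc_l\big[\widehat{R_{r'}H}(\xi)+O(1)\hat H(\xi)\big].
\]
Here $H$ is as in \eqref{reg}, and $|R_{r'}H|\preceq\min(1,r'/\rho)^{1/2}$. We use \eqref{s1} in $k\sim K$, with $l$ fixed, and note that $\sum_Kd_K(r+1/K)^{1/2}\lesssim r^{3/2}$. Omitting the factor $\rho^{\alpha/2}$, the first term contributes $r^2(\rho\wedge r')^{1/2}$.

For the second term, separate $l\ge K/8$ from $l<K/8$. In the latter case use \eqref{reg} if $K\gg r^{-1/2}$, and $\|H\|_2\preceq r^{1/2}$ otherwise. The result is
\[
\sum_Kd_K(r+K^{-1})^{1/2}\big[r^{1/2}(\rho\wedge K^{-1})^{1/2}+\rho^{1/2}(r^{1/2}\wedge K^{-1})\big]\preceq r^2(\rho\wedge r)^{1/2}+r^{9/4}\rho^{1/2}.
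\]
Multiply by $\rho^{\alpha/2}\int W_\rho\lesssim\rho^{-\beta}$ and sum over $\rho$.

(d) The variable $\int_I(A(Z)-\bar A)\,ds$ and its first derivatives are centered, so (P) applies twice. By \eqref{s2}, the off-diagonal second derivatives contribute $\rho^2t^{1/2}\rho^{\alpha/2-1}$. The diagonal ones contribute $(\sum c_k^4)^{1/2}t\rho^{\alpha/2-1}$. Both are $\lesssim\rho^{(\alpha+3)/2}$, and we integrate against $W_\rho$.

(e) The matrix in question is centered, with entries
\[
X_{nm}=s_ns_m\big[\hat Q(\lambda_n+\lambda_m)-tq\,c_ng_nc_mg_m\big],
\]
where $Q$ stands for $1_IQ(Z)$. We apply (K). For $|w|=1$, the function $\tilde w=\sum s_mw_me^{is\lambda_m}$ satisfies $\|\tilde w\|_{L^2(I)}\preceq(t+\rho)^{1/2}$, by the dual form of \eqref{s1}.

Differentiating the first term in $(Xw)_n$ gives $s_nc_k\widehat{\tilde wDQ}(\lambda_n\pm\lambda_k)$. Apart from the terms $\lambda_n-\lambda_n$, this array is $\preceq\rho\cdot\rho^{(\alpha-1)/2}(t+\rho)^{1/2}$ by \eqref{s2}, uniformly in $w$. Differentiating $g_m$ in the second term contributes $\preceq tq\rho^{3/2}$, which is smaller. What remains is at most $C\sigma|\mathsf T|$, where
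\[
\sigma^2=\sum_{k\ge1}c_k^2\lesssim\rho,\qquad \mathsf T_m=\widehat{\partial_zQ}(\lambda_m)-tq\,c_mg_m .
\]
The vector $\mathsf T$ is centered. By (P) and \eqref{s2}, the moments of $\sigma|\mathsf T|$ are controlled by $\rho^{(\alpha+1)/2}t^{1/2}$ plus those of $\sigma^2|\Theta|$, where $\Theta=\int_I(\partial_z^2Q(Z)-q)\,ds$.

The function $|z|^{\alpha-2}$ lies between two $O(1/\epsilon)$-Lipschitz functions which differ only on $|z|\le\epsilon$, and there by $O(1)$. Evaluate them at the standard Gaussian $Z/\sigma$. Their means differ by $O(\epsilon^2)$. By \eqref{s1}, their integrals over $I$ are Lipschitz in $g$ with constant $O(\rho t^{3/4}/\epsilon\sigma)$. Taking $\epsilon=t^{1/4}$ and using (P),
\[
\sigma^2|\Theta|\preceq\sigma^\alpha t^{3/2}+\sigma^{\alpha-1}\rho t^{1/2}\lesssim\rho^{(\alpha+1)/2}t^{1/2}.\qedhere
\]
\end{proof}

\section{Estimates along the nonlinear flow}

Now $v$ solves \eqref{eq}. Put $\gamma_h(t)=\sum_{\rho>h}\int_0^t\Gamma^\rho(v(s))\,ds$, so that $\sup|\gamma_h'|\preceq h^{-1/4}$.

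To estimate an integral over a time interval $J$, we cut $J$ into \emph{windows} $[t_j,t_{j+1}]$. On each of them we replace $v(s)$ by
\[
e^{-i(\gamma_h(s)-\gamma_h(t_j))}e^{-i(s-t_j)\lambda}v(t_j).
\]
By stationarity, Lemma \ref{gau} bounds each main term. There are polynomially many windows, so the pointwise estimates behind Lemma \ref{dif} hold on all of them at once. They therefore bound the error in $L^1_xL^2_\av(J)$. We mostly use windows of length
\[
\tau=\tau(h,\rho)=h^{3/4}\max(h,\rho)^{-1/2}\le h^{1/4},
\]
for which
\begin{equation}\label{sum1}
\sum_\rho\tau^{-1/2}\ee(h,\rho)\lesssim h^{1/8}.
\end{equation}

\begin{lemma}\label{app}
For $z(s)=e^{i\gamma_{h_0}(s)}v(s)-e^{-is\lambda}v(0)$ on $[0,t]$, the following holds with $\vartheta=0$:
\begin{equation}\label{zeta}
\zeta(h)\preceq t^{1/2}(h+h_0)^{1/4}+th^{1/8-\vartheta}+h^{1/4}\min(h,t)^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
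\emph{Step 1.} Let $z_L=\Pi_L(e^{i\gamma}v-e^{-is\lambda}v(0))$, with $\gamma=\gamma_{1/L}$ or $\gamma=0$. Then $z_L(0)=0$ and
\[
(i\partial_s-\lambda)z_L=G:=e^{i\gamma}\Pi_LP_N\big[WF(v)-(\lambda-\Lambda+\gamma')v\big].
\]
By Lemma \ref{dif}, $G$ is a sum of bounded multipliers on $n\sim L$, applied to functions whose $L^1_xL^\infty_t$ norm is $\preceq L^{-1/4}$. So \eqref{duh} gives, with $\vartheta=\frac38$,
\begin{equation}\label{H}
\|z_L(t)\|_2\preceq t^{1/2}L^{-3/4}+tL^{-5/8+\vartheta}.
\end{equation}
Next write $z_L=\int_0^se^{-(i\lambda+L)(s-s')}(Lz_L-iG)\,ds'$ and use Plancherel's theorem in time. The sums $\sum_{n\sim L}(L+|\xi-\lambda_n|)^{-j}$ are $O(L^{-1}\log2L)$ for $j=1$ and $O(L^{-2})$ for $j=2$. This bounds $\sup_x\|z_L\|_\av$ by $C\|z_L\|_{L^2_\av L^2_x}$ plus a term $\preceq L^{-5/4}$. We also have the direct bound $|z_L|\preceq tL^{3/4}$. Hence \eqref{H} implies
\begin{equation}\label{zl}
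\sup_x\|z_L\|_\av\preceq t^{1/2}L^{-3/4}+tL^{-5/8+\vartheta}+\min(L^{-5/4},t^{1/4}L^{-3/4}).
\end{equation}

\emph{Step 2.} With $\gamma=0$ and $t\le\rho$, \eqref{zl} gives $\zeta(\rho)\preceq\rho^{1/2}$. Using windows of length $\rho$ without a phase, and Lemma \ref{gau}(d), we get $|\int_0^t\Gamma^\rho|\preceq t\rho^{1/2-\beta}$ for $t\ge\rho$. For $t\le\rho$ we have the direct bound $t\rho^{-\beta}$. In both cases the bound is $\lesssim t^{1/2}\rho^{1/4}$, so
\[
|\gamma_{h_0}(t)-\gamma_{1/L}(t)|\preceq t^{1/2}(h_0+1/L)^{1/4}.
\]
From now on $\gamma=\gamma_{1/L}$. Summing \eqref{zl} over $L$, we see that \eqref{H} implies \eqref{zeta} with the same $\vartheta\in[0,\frac38]$.

\emph{Step 3.} For $h_0=h$ and windows of length at most $\tau(h,\rho)$, \eqref{zeta} yields
\begin{equation}\label{sum2}
\sum_\rho\ee(h,\rho)\big(\zeta(h\wedge\rho)+\zeta(\rho)\big)\preceq h^{5/8}(1+h^{\kappa-\vartheta}).
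\end{equation}
Indeed, for $\rho\ge h$ we have $\min(\rho,\tau)\le(\rho\tau^2)^{1/3}=h^{1/2}$. The three terms of \eqref{zeta}, multiplied by $\rho^{-\beta}$, are then at most $h^{3/8-\beta}$, $h^{1/8+\kappa-\vartheta}$ and $h^{1/8}$, up to constants. For $\rho\le h$ the summand is $\preceq\rho^{1/2-\beta}(h^{3/8}+h^{1/4}\rho^{1/8-\vartheta})$, and $\frac58-\beta-\vartheta\ge\kappa>0$.

Now let $h=1/L$. We have
\[
z_L(t)=-ie^{-it\lambda}\sum_\rho\int_0^te^{is\lambda}G_L^\rho(e^{i\gamma}v)\,ds .
\]
Use windows of length $\tau(h,\rho)$. By Lemma \ref{gau}(a) and \eqref{sum1}, the main terms add up to $\preceq t^{1/2}h^{3/4}+th^{5/8}$. The terms $\lambda^\rho v$ and $\Gamma^\rho v$ in $G_L^\rho$ obey the difference bound of Lemma \ref{dif}, in $L^2_\av L^2_x$. By \eqref{duh}, the errors are thus at most $t+t^{1/2}h^{1/2}$ times \eqref{sum2}. So \eqref{H} holds with $\vartheta$ replaced by $\max(0,\vartheta-\kappa)$. Finitely many iterations give $\vartheta=0$.
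\end{proof}

\begin{proposition}\label{dat}
For intervals $J\subset[0,T]$, $h=\min(r,1/L)$ and $\rho/2<x\le\rho$,
\begin{align}
\Big\|\int_Je^{is\Lambda}\Pi_LE_r\,ds\Big\|_2&\preceq r^{1/2}h^{1/8}\big(|J|+|J|^{1/2}L^{-1/8}\big),\label{r1}\\
\Big|\int_JC_{r,r'}\,ds\Big|&\preceq(rr')^{5/8},\label{r2}\\
\Big\|\int_Je^{is\Lambda}\mathsf M_xe^{is\Lambda}ds\Big\|_{op}&\preceq\rho^{\alpha/2}\big(\rho^{1/2}(|J|+\rho)^{1/2}+\rho^{1/4}|J|\big).\label{r3}
\end{align}
\end{proposition}

\begin{proof}
For \eqref{r1} use windows of length $\tau(h,\rho)$. On each window the factor $e^{-is(\lambda-\Lambda)-i\gamma_h(s)}\Pi_L$ has total variation $\preceq1$, so an integration by parts removes it. By Lemma \ref{gau}(b), the main terms give $\sum_\rho(|J|^{1/2}+|J|\tau^{-1/2})r^{1/2}\ee(h,\rho)$, and we apply \eqref{sum1}. By \eqref{duh} and \eqref{sum2}, the errors give $(|J|+|J|^{1/2}L^{-1/2})h^{5/8}$.

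For \eqref{r2} assume $r\le r'$, and use windows of length $r$ with $h_0=r$. The main terms give $rr'^{1/4}$. By \eqref{zeta}, $\zeta(h)\preceq r^{1/4}(h+r)^{1/4}$. The function $E_r^\rho$ is supported in $|x|\lesssim\rho+r$. There $|Y_{r'}|\preceq r'^{1/2}$, and the error in $Y_{r'}$ is $\preceq r'^{1/2}r^{1/4}(\rho+r)^{1/4}$ in $L^2_\av$. So the errors give
\[
r'^{1/2}r^{1/4}\sum_\rho\ee(r,\rho)(\rho+r)^{1/4}\lesssim r^{3/4}r'^{1/2}.
\]
Both contributions are at most $(rr')^{5/8}$.

For \eqref{r3} use windows $I$ of length at most $\rho^{1/2}$ with $h_0=\rho$, so that $\zeta(\rho)\preceq\rho^{1/2}$. The phases are removed as before, since $n,m\le\rho^{-2}$. By \eqref{s2}, the error in $Q(v(x))$ gives a matrix of Hilbert--Schmidt norm $\preceq|I|^{1/2}\rho^{\alpha/2}\zeta(\rho)$. The error in the rank one term is $\preceq|I|q\rho\,\zeta(\rho)$. Both are within the bound of Lemma \ref{gau}(e). Now add up the windows.
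\end{proof}

\section{The linearized equation}

This section is deterministic. Fix $\eta>0$ small in terms of $\kappa$. Call $v$ \emph{$R$-regular}, with $R\ge2$, if $\cK_\eta\le R$ and \eqref{r1}--\eqref{r3} hold for all parameters with ``$\preceq$'' replaced by ``$\le RS^\eta$''. Here $S$ equals $2+L/(r|J|)$, $2+1/(rr')$ and $2+1/\rho$, respectively. Put
\[
\cD w=(i\partial_t-\Lambda)w-P_N(WF'(v)w),\qquad F_*=P_N(|x|^{-1/8}WF(v)).
\]

\begin{proposition}\label{lin}
Let $v$ be $R$-regular. Suppose $w=P_Nw$ solves $\cD w=\epsilon F_*+G$ with $w(0)=0$ and $\epsilon\in\mathbb R$. With $\mm=\min(N,1/a)^C$, for $t\le T$,
\[
\|w(t)\|_{H^{-1/4}}+\mm^{-1}\|w(t)\|_2\le e^{R^C}\Big(|\epsilon|+\mm\sup_{[0,t]}\|G\|_2\Big).
\]
\end{proposition}

In the rest of this section, implicit constants are $O(R^C)$. We use the norms
\[
|\!|\!|y|\!|\!|_b^2=\sum_n\int\big(1+n^{-1/4}|\xi-n^2|\big)^{2b}|\hat y_n(\xi)|^2d\xi ,
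\]
and we fix $b=\frac12-2\eta$ and $b_1=\frac12-\eta$. Multiplication by the indicator of a time interval is uniformly bounded for the indices $\pm b$. Hence so is multiplication by a function of bounded variation. By Cauchy--Schwarz,
\begin{equation}\label{ls}
\|y(\cdot,x)\|^2_{L^2_t}\lesssim|\!|\!|y|\!|\!|_b^2\ \sup_\xi\sum_n\frac{s_n(x)^2}{(1+n^{-1/4}|\xi-n^2|)^{2b}}\lesssim|\!|\!|y|\!|\!|_b^2 ,
\end{equation}
where the sum may be restricted to the support of $\hat y$.

We also use the following elementary fact. Let $G$ be supported in $[0,T]$, with $\|\int_JG\|\le\varpi$ whenever $|J|\le1/M$. Then its Littlewood--Paley projections to time frequencies $\approx M$ or $\lesssim M$ are $O(M\varpi)$ in $L^2_t\cap L^\infty_t$.

\begin{lemma}\label{two}
We have $|\!|\!|1_{[0,T]}E_r|\!|\!|_{-b}\lesssim r^{5/8-C\eta}$. For $y=P_Ny$ supported in $[0,T]$, the form
\[
\cQ_x(y)=\int_0^T\Big[Q(v(t,x))\,\bar y(t,x)^2-q(x)\Big(\int_0^\pi f_xv\,\bar y\Big)^2\Big]dt
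\]
satisfies $|\cQ_x(y)|\lesssim x^{\alpha/2+1/4-C\eta}|\!|\!|y|\!|\!|_b^2$.
\end{lemma}

\begin{proof}
Decompose $1_{[0,T]}e^{it\Lambda}\Pi_LE_r$ into time frequencies $M\ge L^{1/4}$, the first piece containing all lower ones. By \eqref{r1}, each piece contributes
\[
\lesssim(LM/r)^\eta r^{1/2}h^{1/8}(M/L^{1/4})^{1/2-b}.
\]
For $M\ge(L/r)^{10}$ use instead $\|\Pi_LE_r\|_2\lesssim L^{1/2}$. Summing over $M$ and $L$ proves the first claim.

For the second, let $\rho/2<x\le\rho$ and $L=\rho^{-2}$. By \eqref{ls} and $\|f_xv\|_2\lesssim\rho^{1/2-\eta}$, both terms of the polarized form are bounded with constant $\rho^{\alpha/2-C\eta}$. We must gain a further factor $\rho^{1/4-C\eta}$, and we may assume that $\rho$ is small.

First let one argument have frequencies $n>L$. In the $q$ term we gain from $\|(1-P_L)v\|_2\lesssim\rho^{1-2\eta}$. In the $Q$ term, extend $Q(v(\cdot,x))$ by constants outside $[0,T]$, and mollify it so that its spectrum lies in $|\xi|\le\rho^{-3}$. By H\"older continuity, the error is $\lesssim\rho^{\alpha/2+1/4-C\eta}$. Now the time frequencies of the two arguments add up to $O(\rho^{-3})\ll L^2$. So either the first is at most $L^2/2$, or the second is at most $-L^2/4$. For that argument $|\xi-n^2|\gtrsim\max(n,L)^2$, and the sum in \eqref{ls} is $O(L^{1-7b/2})$. This is more than enough.

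We may thus assume $y=P_Ly$. The part of $y$ with $|\xi-n^2|>1/\rho$ gains $\rho^{b/2}$ in $L^2_{t,x}$. For this part the sum in \eqref{ls} is at most
\[
C\rho^{-b}\sum_{n\le L}\frac{\min(1,n\rho)^2}{(\rho^{-1}+|\xi-n^2|)^{2b}}\lesssim\rho^{1/2-C\eta}.
\]
Here we used H\"older's inequality and $\sum_{n\le L}\min(1,n\rho)/(\rho^{-1}+|\xi-n^2|)\lesssim\rho\log(1/\rho)$.

For the remaining part $y^0$, put $\tilde y=e^{it\Lambda}y^0$. The form is the pairing of $1_{[0,T]}e^{it\Lambda}\mathsf M_xe^{it\Lambda}$ with the conjugate of $\tilde y\otimes\tilde y$, whose time frequencies are $O(1/\rho)$. Decompose $\tilde y\otimes\tilde y$ into time frequencies $\rho^{-1/2}\le M\lesssim\rho^{-1}$. Since
\[
\|\tilde y(\cdot+\sigma)-\tilde y\|_{L^2_{t,x}}\lesssim(|\sigma|\rho^{-1/2})^b|\!|\!|y|\!|\!|_b,
\]
each piece has $L^1_t$ trace norm $\lesssim(M\rho^{1/2})^{-b}|\!|\!|y|\!|\!|_b^2$. By \eqref{r3}, the matching piece of the matrix has norm $\lesssim\rho^{\alpha/2+1/4-\eta}(M\rho^{1/2})^{1/2}$. Sum over $M$.
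\end{proof}

\begin{proof}[Proof of Proposition \ref{lin}]
Normalize $|\epsilon|+\mm\sup\|G\|_2=1$, and let $d\nu=r^\beta W(r)\,dr\lesssim r^{-2-\beta}dr$ on $(0,\pi)$. The condition $\beta<\frac14$ gives
\begin{equation}\label{nu}
\int r^{5/4-C\eta}d\nu\lesssim1 .
\end{equation}
Moreover $\|Y_r\|_{H^{-1/4}}\lesssim r^{3/4-\eta}$ and $\int\|Y_r\|_2^2\,d\nu\lesssim\mm^2$. Define real functions $\ell_r,\theta_r$, and a remainder $y$, by
\[
\ell_r=\langle f_rv,w\rangle,\qquad\theta_r'=-2r^{-\beta}q(r)\ell_r,\quad\theta_r(0)=0,\qquad y=w-\int\theta_rY_r\,d\nu .
\]
We have $\langle f_rv,Y_{r'}\rangle=0$, so also $\ell_r=\langle f_rv,y\rangle$. This is the nilpotency mentioned earlier. Next, $\cD Y_r=E_r$, $\ell_r=\langle iw,Y_r\rangle$, and $\frac d{dt}\langle iw,Y\rangle=\langle\cD w,Y\rangle-\langle w,\cD Y\rangle$. Therefore
\begin{gather}
(i\partial_t-\Lambda)y=P_N(WF'(v)y)-2\int q(r)\ell_r\,f_rv\,W(r)\,dr+\Psi,\label{y}\\
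\ell_r'=\langle\epsilon F_*+G,Y_r\rangle-\langle y,E_r\rangle-\int\theta_{r'}C_{r,r'}\,d\nu(r'),\label{l}
\end{gather}
where $\Psi=\epsilon F_*+G-\int\theta_rE_r\,d\nu$.

Let $J=[t_0,t_1]$ with $|J|\le1$. Put $n(t)=1+\|y\|_2+\|\ell\|_{L^2(\nu)}+\|\theta\|_{L^2(\nu)}$ and $\nn=\sup_Jn$. Since $\|F_*\|_{-b}$ is controlled through the dual of \eqref{ls} by $\||x|^{-1/8}WF(v)\|_{L^1_xL^\infty_t}\lesssim1$, Lemma \ref{two} and \eqref{nu} give $|\!|\!|1_J\Psi|\!|\!|_{-b}\lesssim\nn$. The second term on the right of \eqref{y} is $O(\nn)$ in $H^{-1/4}$. As $n^{-1/4}|s_n(x)|\lesssim x^{1/4}$, \eqref{ls} and its dual give
\[
|\!|\!|\Lambda^{-1/8}1_JP_N(WF'(v)y)|\!|\!|_{-b}\lesssim|\!|\!|1_Jy|\!|\!|_b\int_0^\pi x^{-3/4-\beta-C\eta}dx\lesssim|\!|\!|1_Jy|\!|\!|_b .
\]
Take the time Fourier transform of the equation for $1_Jy$. The two boundary terms are harmless because $b_1<\frac12$. We obtain $|\!|\!|1_Jy|\!|\!|_{b_1}\lesssim\nn+|\!|\!|1_Jy|\!|\!|_b$. Interpolating with $|\!|\!|1_Jy|\!|\!|_0\le|J|^{1/2}\nn$, we conclude that
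\[
|\!|\!|1_Jy|\!|\!|_b\lesssim|J|^c\nn .
\]

Multiply \eqref{y} by $\bar y$ and take imaginary parts. The term containing $A$ drops out, and $2\operatorname{Re}z\operatorname{Im}z=\operatorname{Im}z^2$. So
\[
\|y(t_1)\|_2^2-\|y(t_0)\|_2^2=2\operatorname{Im}\int_0^\pi W\cQ_x(1_Jy)\,dx+2\operatorname{Im}\int_J\int_0^\pi\Psi\bar y\lesssim|J|^c\nn^2,
\]
by Lemma \ref{two} and, again, $\beta<\frac14$.

In \eqref{l}, write $f_r=\frac1{2\pi}\delta_{2r}^*\delta_{2r}$ to get
\[
|\langle F_*,Y_r\rangle|\lesssim\|\delta_{2r}(|x|^{-1/8}WF(v))\|_{L^1}\,r^{1/2-\eta}\lesssim r^{7/8-\beta-C\eta}\lesssim r^{5/8-C\eta}.
\]
The term $\langle y,E_r\rangle$ is bounded by Lemma \ref{two}. In the last term of \eqref{l}, integrate by parts in time and use \eqref{r2}. With \eqref{nu}, we find
\[
\|\ell(t_1)-\ell(t_0)\|_{L^2(\nu)}\lesssim1+\|\theta(t_0)\|_{L^2(\nu)}+|J|^c\nn,\qquad\|\theta(t_1)-\theta(t_0)\|_{L^2(\nu)}\lesssim|J|\nn .
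\]
These bounds hold on all initial subintervals of $J$. So $\nn\lesssim n(t_0)$ when $|J|=R^{-C}$. Iterating gives $n(t)\le e^{R^C}$, and the bounds on $Y_r$ convert this into the estimate for $w$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Almost surely $\sup_NV_{N,0}<\infty$, because the functions $v^{N,0}(0)$ are bounded in $C^{1/2-\eta}$. So we may work on $\Omega_0=\{\sup_NV_{N,0}\le V\}$ for a fixed $V$. On this set $\mathbb P\le e^V\mu^{N,a}$ for all $N$ and $a$.

\subsection*{The case $2\le\alpha<\frac52$}
Regularity is a family of inequalities $\Xi_j\le R$, each with a size $S_j$. We include the H\"older quotients in this family, with size $2$ plus the inverse distance. By Lemma \ref{hol} and Proposition \ref{dat}, $\|\Xi_j\|_p\lesssim S_j^{-\eta/2}$.

Suppose $\cK_\eta\le K$. The integrands defining $E_r$ and $C_{r,r'}$ are then dominated by $K^Cx^{-7/8}$. It follows that $\Xi_j\le(KS_j)^C$. It also follows that $\Xi_j$ is H\"older continuous, with a fixed exponent and constant $(KS_j)^C$, in each of the following:
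\begin{itemize}
\item $v\in C_tH^{-1/4}$, by interpolation with $\cK_\eta$;
\item $a$ and $1/N$;
\item the continuous parameters in $j$ (for fixed $L$ and $\rho$).
\end{itemize}
A union bound over nets of polynomial mesh now gives, for all $N,a,S_0$ and $p$,
\begin{equation}\label{good}
\cK_\eta\le S_0,\qquad\Xi_j\le1\quad\text{whenever }S_j\ge S_0,
\end{equation}
outside a subset of $\Omega_0$ of measure $O_p(S_0^{-p})$. In particular, \eqref{good} implies that $v$ is $S_0^C$-regular.

Let $N$ be dyadic and $R=(\log N)^{c_0}$, with $c_0$ so small that $e^{(2R)^C}=N^{o(1)}$. Fix $0<\delta_1\ll\delta\ll1$. Let $a_*=N^{-\delta}$ and $\epsilon=a_*N^{-C_0}$, with $C_0$ a large integer. By Borel--Cantelli, almost surely on $\Omega_0$ and for all large dyadic $N$:
\begin{itemize}
\item $v^{N,0}$ is $R$-regular;
\item $v^{N',a}$ satisfies \eqref{good} with $S_0=N^{\delta_1}$, for all $N\le N'\le2N$ and $a\in\epsilon\mathbb Z\cap[0,a_*]$.
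\end{itemize}
By the continuity above, any of these solutions which lies within $N^{-\delta/2}$ of $v^{N,0}$ in $C_tH^{-1/4}$ is $2R$-regular.

We move from $(N,0)$ to $(N,a_*)$ in steps of size $\epsilon$, jump to $(N',a_*)$, and return to $(N',0)$ in steps of size $\epsilon$. Suppose the current solution $v$ is $2R$-regular, and let $v'$ be the next one.

For a step in $a$, the difference $w=v'-v$ satisfies $\cD w=\pm\epsilon F_*+G$. Since all frequencies are at most $2N$, we have $\|G\|_2\le N^C(\epsilon^2+\|w\|_2^2)$. Proposition \ref{lin} and continuity in $t$ give first $\|w\|_2\le N^C\epsilon$, and then $\|w\|_{H^{-1/4}}\le N^{o(1)}\epsilon$.

For the jump, both $\mm$ and $\sup W$ are at most $N^{C\delta}$. Moreover,
\[
\|(1-P_N)v'\|_2\le N^{-1/3},\qquad\|v'-v\|_\infty\lesssim N^{\delta_1}\|v'-v\|_2^{1/3}.
\]
Apply Proposition \ref{lin} to $w=P_Nv'-v$, whose source is $P_N\big(W[F(v')-F(v)-F'(v)w]\big)$. For $d(t)=\sup_{[0,t]}\|v'-v\|_2$ we get
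\[
d(t)\le N^{C\delta}\big(N^{-1/3}+d(t)^{4/3}\big).
\]
Hence $d(T)\le N^{-1/4}$ by continuity.

The total displacement is at most $N^{o(1)}a_*+CN^{-1/4}\le N^{-\delta/2}$. By induction, every solution in the chain is $2R$-regular, and
\begin{equation}\label{fin}
\sup_{N\le N'\le2N}\|v^{N',0}-v^{N,0}\|_{C_tH^{-1/4}}\le N^{-\delta/2}.
\end{equation}

\subsection*{The case $\alpha<2$}
If $(i\partial_t-\Lambda)w=P_NG$ on $J=[t_0,t_1]$, then
\[
\sup_J\|w\|_2+|J|^{-1/4}\|w\|_{L^\infty_xL^2(J)}\lesssim\|w(t_0)\|_2+|J|^{1/4}\|G\|_{L^1_xL^2(J)}.
\]
This follows from the analogue of \eqref{s1} for $\Lambda$, and from Plancherel's theorem applied to $e^{-(t-t_0)/|J|}w$, since $\sum_n(|J|^{-1}+|\xi-n^2|)^{-1}\lesssim|J|^{1/2}$.

Take $a=0$, $v=v^N$, $v'=v^{N'}$ and $w=P_Nv'-v$. For large dyadic $N$, almost surely on $\Omega_0$, $v$ has $\cK_\eta\le R$, and both solutions have $\cK_{\eta/2}\le N^{\delta_1}$. As long as $|v'|\le2Rx^{1/2-\eta}$, we have
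\[
|W(F(v')-F(v))|\lesssim R^\alpha x^{-\alpha/2-\alpha\eta}|v'-v|,
\]
and this weight is integrable for small $\eta$. Iterating the linear estimate over $R^C$ intervals gives
\[
\|v'-v\|_2\le N^{o(1)}\|(1-P_N)v'\|_{L^\infty_{t,x}}\le N^{-1/4}.
\]
Interpolation with $\cK_{\eta/2}$ then gives $|v'-v|\le x^{1/2-\eta}$. So the assumed bound on $v'$ persists up to time $T$, and \eqref{fin} holds again.

\subsection*{Conclusion}
By Lemma \ref{hol}, almost surely $v^{N,0}$ has $\cK_\eta=N^{o(1)}$ for every $\eta>0$. Interpolating with \eqref{fin} and summing over dyadic $N$, we obtain convergence at an algebraic rate in $C_tC^s_x$ for every $s<\frac12$, and hence in $C_tH^s_x$. In particular $WF(v^{N,0})$ converges in $C_tL^1_x$, so the limit solves the equation. The densities of $\mu^{N,0}$ converge in $L^1(\mathbb P)$, so invariance passes to the limit.

Finally, Lemma \ref{hol} gives $\mu^{N,0}(\cK_\eta>R)\lesssim e^{-2R^c}$ for some $c>0$. Therefore
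\[
\mathbb P(\cK_\eta>R)\lesssim\mathbb P(V_{N,0}>R^c)+e^{-R^c}.
\]
All moments of $V_{N,0}$ are bounded under $\mathbb P$, so the same is true of $\cK_\eta$. Convergence in $L^p(\Omega)$ follows by uniform integrability. \qed

\noindent{\bf Remark.}
One would like to treat all $\alpha<4$, and we do not. A formal computation of the nonresonant part of the first Picard iterate, in the spirit of \cite{DNY}, gives relative size $n^{(\alpha-3)/2}$ at frequency $n$. This suggests that $\alpha=3$ is the threshold for convergence, but we prove neither convergence for $\frac52\le\alpha\le3$ nor divergence for $\alpha>3$. Our restriction comes from \eqref{nu}, combined with windows of length at most $n^{-\beta}$. Longer windows would require counting resonances of the shifted frequencies $\lambda_n$ more precisely than the divisor bound allows, a loss also met in \cite{BCST}.

\end{document}
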